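\documentclass[11pt]{article}
\usepackage[text={14cm,20cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
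\newcommand{\cO}{\mathcal{O}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\indt}{\ind_{\mathrm{top}}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\title{A fixed point theorem for non-isometric maps\\ on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochs and Wang extended the Atiyah--Segal--Singer formula to noncompact manifolds, for elements $g$ of a compact group with compact fixed point set. We remove the compact group. We define an index for every automorphism $g$ of an elliptic complex with compact fixed point set. Up to explicit signs, it equals the Atiyah--Segal--Singer expression if $g$ and one specific power of $g$ have nondegenerate fixed point sets, along which their eigenvalues are locally constant. The condition on the power is void if no normal eigenvalue is a root of unity, and is not needed for Dolbeault complexes and other Lie algebroid complexes. The formula appears to be new even on compact manifolds. If the eigenvalues may vary, we show that no formula in terms of $g$ and the principal symbol exists.
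\end{abstract}

\tableofcontents

\section{Introduction}

Two classical theorems compute the Lefschetz number of an automorphism $g$ of an elliptic complex on a compact manifold. The theorem of Atiyah and Bott \cite{AB} requires nondegenerate, isolated fixed points. The theorem of Atiyah, Segal and Singer \cite{AS,AS3} allows fixed point sets of any dimension, but requires $g$ to lie in a compact group. Hochs and Wang \cite{HW} extended the second theorem to noncompact manifolds on which $g$ has a compact fixed point set. Their $g$-index is built from the $KK$-theory of the compact group generated by $g$, so $g$ is still an isometry. The same is true in the later results for proper, cocompact actions \cite{HW2} and for noncompact fixed point sets \cite{Hochs}.

The aim of this paper is to prove the formula of \cite{HW} for maps that need not preserve any metric.

\subsection*{The main result and some applications}

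We define the $g$-index of an elliptic complex of differential operators for any automorphism $g$ with compact fixed point set. Call $g$ \emph{tame} if this set is a nondegenerate submanifold, along which the eigenvalues of $g$ are locally constant (Definition \ref{def tame}). This is the condition under which the characteristic classes in the Atiyah--Segal--Singer formula are defined. The main result, Theorem \ref{thm main}, states that this formula, with a sign attached to each component, computes the $g$-index of a tame $g$ in each of the following cases:
\begin{itemize}
\item $g^k$ is tame as well, where $k$ is the least common multiple of the orders of the roots of unity among the normal eigenvalues of $g$;
\item the complex comes from a Lie algebroid;
\item the fixed points are isolated.
\end{itemize}
The first case includes the setting of \cite{HW}, and all tame maps without roots of unity as normal eigenvalues. The second yields a holomorphic Lefschetz formula on arbitrary complex manifolds. The proof also exhibits the index as a regularised character of a representation that is usually infinite-dimensional, a phenomenon found in examples in \cite{HW}.

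One would like nondegeneracy to be the only hypothesis. That is impossible: Proposition \ref{prop sharp} gives a family of complexes with the same principal symbol and the same nondegenerate $g$, but with varying $g$-index. We do not know whether the condition on $g^k$ can be dropped for general complexes. Unlike \cite{Hochs}, we do not treat noncompact fixed point sets.

For non-isometric maps with higher-dimensional fixed point sets, the closest earlier results are the following. The heat equation gives a local formula in terms of jets of all the data \cite{Gilkey}. A formula in characteristic classes was proved for holomorphic maps of compact manifolds by Toledo and Tong \cite{TT}, and for smooth proper schemes by Kondyrev and Prikhodko \cite{KP}. Guillermou \cite{Guillermou} constructed a microlocal Lefschetz class for elliptic pairs. Ike, Matsui and Takeuchi \cite{IMT} computed local contributions for constructible sheaves. We know of no earlier formula in characteristic classes for general elliptic complexes in this situation, even on compact manifolds.

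\subsection*{Idea of the proof}

By stationary phase, the index is a twisted trace of a semiclassical symbol. Such traces were used by Fedosov \cite{Fedosov}, and by Savin and Schrohe \cite{SS}. They only depend on Taylor series along the fixed point set. At that level, $g$ has a Jordan decomposition $g=t\exp X$ with $t$ linear, as in the Poincar\'e--Dulac normal form. We expand the trace in polarised symmetric powers of the normal bundle, in the manner of \cite{Atiyah}; compare also the hyperbolic localisation in \cite{IMT}. This leaves a series of elliptic complexes, each with a symmetry of finite order and a nilpotent endomorphism induced by $X$.

The main point is that these nilpotent endomorphisms contribute nothing. The complexes live on a manifold that is noncompact in general, even if the original one is compact, so we cannot appeal to finite-dimensional cohomology. Instead, we turn a nilpotent endomorphism into an invertible polynomial, and give this polynomial compact support by a version of Atiyah--Segal localisation for invertible elements. An estimate for Fredholm determinants then shows that its contribution is zero.

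\subsection*{Outline}

Section \ref{sec formula} contains the definition of the index and the main result. Twisted traces are discussed in Section \ref{sec traces}, and maps of finite order in Section \ref{sec loc}. The main result is proved in Section \ref{sec proof}. Applications and the counterexample are in Section \ref{sec ex}.

\subsection*{Notation}

Commutators are graded. We write $\str$ for the fibrewise supertrace, $\Str$ for the integral of $\str$ of a kernel over the diagonal, and $\ii=\sqrt{-1}$. For a compact manifold $F$ and $b\in K^0(T^*F)\otimes\C$, we set
\[
\indt(b):=\int_{T^*F}\ch(b)\Todd(TF\otimes\C),
\]
with $T^*F$ oriented as in \cite{HW}, so that this is the Atiyah--Singer topological index.

\section{The fixed point formula}\label{sec formula}

Let $M$ be a manifold without boundary, and $E=\bigoplus_iE^i\to M$ a $\Z$-graded complex vector bundle of finite rank. Let $d$ be an \emph{elliptic complex} on $E$. This means that $d$ consists of differential operators $d_i\colon\Gamma(E^i)\to\Gamma(E^{i+1})$ of orders $n_i\geq1$, that $d^2=0$, and that the sequence $\sigma$ of principal symbols is exact off the zero section.

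Let $g$ be a diffeomorphism of $M$, with a lift to a graded automorphism of $E$. It acts on sections by $(ge)(m)=g\,e(g^{-1}m)$, and on covectors by the inverse transpose of $Tg$. We assume that $g$ commutes with $d$, and that the fixed point set $M^g$ is compact.

\subsection{The $g$-index}

A \emph{parametrix} is a properly supported pseudodifferential operator $Q$ of degree $-1$ such that $S:=1-[d,Q]$ is smoothing. Parametrices exist; see the proof of Proposition \ref{prop index trace}. Their kernels may be cut off outside any neighbourhood of the diagonal.

Call a closed set $W\subset M\times M$ \emph{admissible} if $\{m;(g^{-1}m,m)\in W\}$ is compact. Call an operator admissible if the support of its kernel is. If $U$ is a relatively compact open neighbourhood of $M^g$, then $\{(g^{-1}m,m);m\notin U\}$ is closed and disjoint from the diagonal. By paracompactness, the diagonal therefore has a proper closed neighbourhood $W$ for which $W\circ W$ is admissible.

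\begin{lemma}\label{lem indep}
The number
\[
\Str(gS)=\int_M\str\bigl(g\,S(g^{-1}m,m)\bigr)
\]
is the same for all admissible parametrices $Q$.
\end{lemma}
\begin{proof}
If $R$ is an admissible smoothing operator, then the support of the kernel of $gR$ meets the diagonal in a compact set. Integration by parts gives $\Str(g[d,R])=\Str[d,gR]=0$. So cutting off the kernel of $Q$ does not affect $\Str(gS)$, and it suffices to compare parametrices $Q$ and $Q'$ supported in $W$. For these,
\begin{equation}\label{eq SS}
S-S'=[d,SQ'-QS'],
\end{equation}
and $SQ'-QS'$ is admissible and smoothing.
\end{proof}

\begin{definition}
The \emph{$g$-index} of $d$ is $\ind_g(d):=\Str(gS)$.
\end{definition}

This use of parametrices goes back to \cite{AB} and \cite{Toledo}.

\subsection{Properties of the $g$-index}

Since $Q$ can be supported arbitrarily close to the diagonal, the index only depends on the germs of $d$ and $g$ along $M^g$. If $M$ is compact, then $gS$ is a smoothing endomorphism of the complex that induces the same map on cohomology as $g$. The supertrace of such an endomorphism is its Lefschetz number \cite{AB}, so
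\begin{equation}\label{eq compact}
\ind_g(d)=\sum_i(-1)^i\Tr\bigl(g\text{ on }H^i(\Gamma(E),d)\bigr).
\end{equation}
The relation with the index in \cite{HW} is given in Subsection \ref{sec isom}.

\subsection{Fixed points}

\begin{definition}\label{def tame}
Let $F$ be a connected component of $M^g$, and $k\geq1$. We say that $g^k$ is \emph{nondegenerate} near $F$ if $F$ has an open neighbourhood $Z$ in $M^{g^k}$ that is a submanifold of $M$, and $1$ is not an eigenvalue of $g^k$ on the normal bundle of $Z$. We say that $g^k$ is \emph{tame} near $F$ if, in addition, $Z$ can be chosen so that the eigenvalues of $g^k$ on this normal bundle and on $E|_Z$ are locally constant.
\end{definition}

Suppose that $g$ is tame near $F$, and let $N\to F$ be the normal bundle. We identify $T^*F$ with the bundle of $g$-fixed covectors in $T^*M|_F$. If $g$ acts on a complex vector bundle $V\to F$ with constant eigenvalues, then its generalised eigenspaces form subbundles $V_\lambda$, and we set
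\[
[V](g):=\sum_\lambda\lambda\,[V_\lambda]\in K^0(F)\otimes\C.
\]
The complex $\sigma|_{T^*F}$ commutes with $g$, so in the same way it defines a class $[\sigma|_{T^*F}](g)\in K^0(T^*F)\otimes\C$. The class
\[
[\Ext N^*_\C](g):=\sum_j(-1)^j[\Ext^jN^*_\C](g)
\]
has rank $\det(1-g|_{N^*})\neq0$, and hence is invertible. Set
\[
\varepsilon_F:=\sgn\det(1-g|_{N^*}).
\]
Let $k_F$ be the least common multiple of the orders of those eigenvalues of $g$ on $N$ that are roots of unity, with $k_F=1$ if there are none.

We say that $(d,g)$ is of \emph{algebroid type} if $d$ is the differential on $E=\Ext\ka^*\otimes V$ defined by a complex Lie algebroid $\ka$ and a representation $V\neq0$, and $g$ is induced by an automorphism of $(\ka,V)$. Thus $d$ satisfies the Leibniz rule with respect to a $g$-invariant derivation $d_\ka$ of $\Gamma(\Ext\ka^*)$. Its symbol at $\xi$ is exterior multiplication by the image of $\xi$ in $\ka^*$. Twisted de Rham and Dolbeault complexes are examples.

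\begin{theorem}[Fixed point formula]\label{thm main}
Suppose that, for every component $F$ of $M^g$, the map $g$ is tame near $F$ and at least one of the following holds:
\begin{itemize}
\item[(a)] $g^{k_F}$ is tame near $F$;
\item[(b)] $(d,g)$ is of algebroid type;
\item[(c)] $F$ is a point.
\end{itemize}
Then
\begin{equation}\label{eq main}
\ind_g(d)=\sum_F\varepsilon_F\int_{T^*F}\frac{\ch\bigl([\sigma|_{T^*F}](g)\bigr)\Todd(TF\otimes\C)}{\ch\bigl([\Ext N^*_\C](g)\bigr)}.
\end{equation}
\end{theorem}

We do not assume that $g$ is linearisable near $F$, or that it acts semisimply on $N$ or $E|_F$. But tameness cannot be weakened to nondegeneracy, however the right hand side of \eqref{eq main} is interpreted.

\begin{proposition}\label{prop sharp}
There are a graded vector bundle over the two-sphere, an automorphism $g$ of it that covers the identity, and $g$-invariant first-order elliptic complexes $d^p$, for $p\in\C$ with $|p|<1/2$, which all have the same principal symbol and satisfy $\ind_g(d^p)=-e^p$.
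\end{proposition}

This is proved in Subsection \ref{sec sharp}.

\section{Twisted traces}\label{sec traces}

In this section, we express the $g$-index in terms of complete symbols.

\subsection{Semiclassical symbols}

We use the standard semiclassical calculus \cite[Chapters 4, 9 and 14]{Zworski}. Let $\cA=\cA(M;E)$ be the algebra of formal complete symbols. In a chart, these are series $a=\sum_{n\geq n_0}h^na_n(x,\xi)$ with smooth matrix coefficients, and $n_0$ independent of the chart. The product is
\[
ab=\sum_\alpha\frac{(-\ii h)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\;\partial_x^\alpha b.
\]
Differential operators belong to $\cA$, via $-\ii h\partial_x=\xi$. In each order of $h$, products and changes of charts involve finitely many derivatives at a single point of $T^*M$. Let $\cA_c\subset\cA$ be the ideal of symbols whose supports are proper over $M$.

A compactly supported symbol $a$ defines a family $\Op(a)$ of smoothing operators, for $h\in(0,1]$. Their kernels are supported in a fixed compact set. Each derivative of these kernels is bounded by a power of $h^{-1}$, and is $O(h^\infty)$ away from the diagonal. A family is \emph{negligible} if its kernels are $O(h^\infty)$ in the $C^\infty$ topology. Modulo negligible families, $\Op$ is well-defined and multiplicative, and is compatible with automorphisms of $E$ and with composition with differential operators.

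\subsection{Stationary phase}

Let $F\subset M$ be a compact, connected submanifold. Let $t$ be a graded automorphism of $E$, defined near $F$, that has $F$ as its nondegenerate fixed point set. Let $\chi\in C_c^\infty(M)$ equal $1$ near $F$, and have small support. We call a symbol \emph{flat} if its coefficients vanish to infinite order on $T^*F$.

In coordinates $m=(x,y)$ with $F=\{y=0\}$, write $(te)(m)=\phi(m)e(f(m))$. Let $A$ be the $yy$-block of the derivative of $f$ at $(x,0)$.

\begin{lemma}\label{lem trace}
For $a\in\cA_c$, the number $\Str(t\Op(\chi a))$ has an asymptotic expansion $\tau_t(a)\in\C((h))$, with the following properties.
\begin{enumerate}
\item Locally, each coefficient is an integral over $T^*F$ of $|\det(1-A)|^{-1}$ times a universal polynomial in $\xi$, $(1-A)^{-1}$ and the derivatives of $f$, $\phi$ and the $a_n$. In particular, $\tau_t$ is independent of $\chi$ and vanishes on flat symbols.
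\item If $tat^{-1}-a$ is flat, and $a$ or $b$ lies in $\cA_c$, then $\tau_t([a,b])=0$.
\end{enumerate}
The expansion may be differentiated in a smooth family of such maps $t$.
\end{lemma}
\begin{proof}
Symbols supported away from $F$ contribute $O(h^\infty)$. For a symbol supported over a small chart at a point of $F$, the supertrace is
\begin{equation}\label{eq osc}
(2\pi h)^{-\dim M}\iint e^{\ii\langle f(m)-m,\zeta\rangle/h}\str\bigl(\phi(m)a(f(m),\zeta)\bigr)\,dm\,d\zeta,
\end{equation}
where $\zeta=(\xi,\eta)$. For fixed $(x,\xi)$, the phase has one critical point in $(y,\eta)$, and these points make up $T^*F$. The critical value is zero. The Hessian has the form $\left(\begin{smallmatrix}*&(A-1)^T\\A-1&0\end{smallmatrix}\right)$, so it is nondegenerate with signature zero. Stationary phase with parameters gives all claims except the second.

For the second, we may cut off $a$ and $b$ so that both have compact support. Cyclicity of the operator trace then gives $\tau_t(ab)=(-1)^{|a||b|}\tau_t(b\,tat^{-1})$.
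\end{proof}

\subsection{The index as a twisted trace}

Suppose that $t$ commutes with $d$, and let $Y$ be a differential operator of degree zero that commutes with $d$. A \emph{symbolic parametrix} is a symbol $q$ of degree $-1$ such that $1-[d,q]=s$ for some $s\in\cA_c$. All three conditions are only required modulo flat symbols. Set
\[
L_t(Y):=\tau_t(Ys)\in\C((h)).
\]
By Lemma \ref{lem trace} and the identity \eqref{eq SS}, this does not depend on $q$.

\begin{proposition}\label{prop index trace}
If $g$ is nondegenerate near all components $F$ of $M^g$, then $\ind_g(d)$ is the sum over these components of the series $L_g(1)$.
\end{proposition}
\begin{proof}
Choose a metric, and bundle maps $\kappa_i\colon E^{i+1}\to E^i$ over $T^*M$ that, for $|\xi|\geq1$, are homogeneous of degree $-n_i$ and satisfy $[\sigma,\kappa]=1$. Let $Q_0=\sum_ih^{n_i}\Op(\kappa_i)$, in the calculus of properly supported semiclassical operators with Kohn--Nirenberg symbols. Let $\mathcal J$ be the ideal spanned by the negligible families and the operators with fibrewise compactly supported symbols. Its elements are smoothing.

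Modulo $\mathcal J$ we have $[d,Q_0]=1-hR$, with $R$ of order $-1$. An asymptotic sum $B$ of $\sum_nh^nR^n$ inverts $[d,Q_0]$ modulo $\mathcal J$, and therefore commutes with $d$ modulo $\mathcal J$. Let $Q_h$ be $Q_0B$, cut off outside a fixed admissible neighbourhood of the diagonal. Then $S_h=1-[d,Q_h]\in\mathcal J$. So $\ind_g(d)=\Str(gS_h)$ for every $h$, and the symbol of $Q_h$ is a symbolic parametrix. Now let $h$ tend to zero.
\end{proof}

\section{Localisation for finite groups}\label{sec loc}

In this section, $G$ is a finite cyclic group with generator $\gamma$. It acts on a manifold $Z$, not necessarily effectively, and on an elliptic complex $(C,d)$ over $Z$ with symbol $\sigma$. We assume that $F=Z^\gamma$ is compact and connected, with normal bundle $N'$.

\begin{proposition}\label{prop finite}
We have
\begin{equation}\label{eq finite}
L_\gamma(1)=\indt\bigl([\sigma|_{T^*F}](\gamma)\cdot[\Ext N'^*_\C](\gamma)^{-1}\bigr).
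\end{equation}
If $Y$ is a nilpotent differential operator of degree zero that commutes with $G$ and $d$, then $L_\gamma(Y)=0$.
\end{proposition}

We write $\cB$ and $\cB_c$ for the $G$-invariant parts of $\cA$ and $\cA_c$, for any $G$-vector bundles over $Z$. Then $\tau:=\tau_\gamma$ vanishes on $[\cB,\cB_c]$. Let $\overline U$ be a compact, invariant tubular neighbourhood of $F$, with interior $U$.

\subsection{The identity operator}

We deduce \eqref{eq finite} from the compact case. Let $p_0$ be an equivariant map between pullbacks of $G$-vector bundles to $T^*Z|_{\overline U}$, invertible outside a compact set. Choose $p\in\cB$ of the form $p_0+O(h)$, and an inverse $p'$ of $p$ modulo $\cB_c$. Set
\[
I(p_0):=\tau(1-p'p)-\tau(1-pp').
\]
In a smooth family, $\dot p'=-p'\dot pp'$ modulo $\cB_c$. Hence
\[
\dot I=\tau\bigl((1-pp')\dot pp'\bigr)-\tau\bigl(p'\dot p(1-p'p)\bigr)=0.
\]
So $I$ is independent of the choices made, and defines an additive map on $K_G^0(T^*Z|_{\overline U})$. It satisfies $I(\rho b)=\rho(\gamma)I(b)$ for $\rho\in R(G)$. The right hand side of \eqref{eq finite} defines another additive map $I'$ with this property.

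We claim that $I([\sigma])=L_\gamma(1)$. Replace $d_i$ by $h^{n_i}d_i$, which does not affect $L_\gamma(1)$. By averaging the symbol in the proof of Proposition \ref{prop index trace}, we obtain a symbolic parametrix $q\in\cB$ without negative powers of $h$. Replacing $q$ by $qdq$, we may assume that $q^2\in\cB_c$. Let $p$ and $p'$ be the restrictions of $d+q$ to the even and odd parts of $C$. The leading term of $p$ represents $[\sigma]$, and $1-(d+q)^2=s-q^2$. Since $q^2$ has nonzero degree, $\tau(q^2)=0$. The claim follows.

Next, let $b\in K^0_G(T^*U)$. As in \cite{AS1}, represent $b$ by a map $p_0$ that is homogeneous of degree zero for large $\xi$, and is the identity on a trivial bundle outside a compact subset of $U$. Extend it by the identity to the double of $\overline U$. On this closed manifold, we can take $p$ and $p'$ to be the symbols of invariant operators $P$ and $P'$ that are inverse modulo $\mathcal J$. For every $h$, the number
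\[
\Tr\bigl(\gamma(1-P'P)\bigr)-\Tr\bigl(\gamma(1-PP')\bigr)
\]
is the equivariant index of $P$ at $\gamma$. It equals $I'(b)$ by the Atiyah--Segal--Singer theorem \cite[Theorem 3.9]{AS3}, and its expansion is $I(b)$.

Finally, $\gamma$ has no fixed points in $T^*Z|_{\partial U}$. By the localisation theorem \cite[Proposition 1.5]{AS}, there is a $\rho\in R(G)$ with $\rho(\gamma)\neq0$ such that $\rho[\sigma]$ restricts to zero on this set. So $\rho[\sigma]$ comes from $K^0_G(T^*U)$, and $\rho(\gamma)I([\sigma])=\rho(\gamma)I'([\sigma])$. This proves \eqref{eq finite}.

\subsection{Vanishing results}

For an ungraded $G$-vector bundle $K\to Z$, let $\cG(K)$ be the group of polynomials $u\in1+z\cB_c[z]$, acting on $K$, that have an inverse of the same form. From now on, a dot denotes the derivative at $z=0$. The map
\[
\delta\colon\cG(K)\to\C((h)),\qquad\delta(u):=\tau(\dot u),
\]
is a group homomorphism, and is invariant under conjugation by units of $\cB$. The second part of Proposition \ref{prop finite} follows from the next three lemmas. The first uses the Whitehead torsion of a mapping cone.

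\begin{lemma}
For $Y$ as in Proposition \ref{prop finite}, there are $K$ and $u\in\cG(K)$ such that $\delta(u)=L_\gamma(Y)$.
\end{lemma}
\begin{proof}
Choose $q\in\cB$ with $s=1-[d,q]\in\cB_c$. Consider the polynomial chain maps
\[
b:=1-zYs,\qquad b':=1+\sum_{n\geq1}z^nY^ns.
\]
Since $s$ is homotopic to $1$, the elements $1-bb'$ and $1-b'b$ of $z\cB_c[z]$ are null-homotopic. If $e=[d,a]$ has degree zero and lies in $\cB_c$, then $e=[d,as+eq]$, and $as+eq\in\cB_c$. So there are $c,c'\in z\cB_c[z]$ with $1-bb'=[d,c]$ and $1-b'b=[d,c']$.

On the graded bundle with $C^i\oplus C^{i+1}$ in degree $i$, set
\[
D:=\begin{pmatrix}d&b\\0&-d\end{pmatrix},\qquad
H_0:=\begin{pmatrix}c&0\\b'&-c'\end{pmatrix}.
\]
Then $D^2=0$, and
\[
[D,H_0]=\begin{pmatrix}1&cb-bc'\\0&1\end{pmatrix}
\]
commutes with $D$ and has a polynomial inverse. Set $H_1:=H_0[D,H_0]^{-1}$ and $H:=H_1DH_1$. Then $[D,H]=1$ and $H^2=0$, so $J:=D+H$ is an odd involution. Furthermore, $H(0)=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $J-J(0)\in z\cB_c[z]$. Let $K$ be the even part of the bundle, and $u:=J(0)J|_K\in\cG(K)$.

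At $z=0$ we have $J\dot J=-\dot JJ$. Since only terms of degree zero contribute to the supertrace, it follows that
\[
2\delta(u)=\tau(J\dot J)=\tau(D\dot H)+\tau(H\dot D).
\]
The element $DH$ is idempotent, so its derivative has supertrace zero. Hence $\tau(D\dot H)=-\tau(\dot DH)=\tau(H\dot D)$. We conclude that $\delta(u)=-\tau(\dot DH(0))=\tau(Ys)$.
\end{proof}

\begin{lemma}
For every $u\in\cG(K)$, there are $K'$ and $u'\in\cG(K')$ such that $u'-1$ has compact support, and $\delta(u')=\lambda\,\delta(u)$ for some $\lambda\in\C^\times$.
\end{lemma}
\begin{proof}
Let $m\in\partial U$. Its stabiliser is a proper subgroup of $G$, so it lies in the kernel of a character $\theta$ with $\theta(\gamma)\neq1$. On an invariant neighbourhood $O$ of the orbit of $m$, there is a locally constant function $e\colon O\to\mathrm U(1)$ with $e\circ\gamma=\theta(\gamma)e$. Let $\varphi\in C^\infty_c(O)$ be real, invariant, and equal to $\pi/2$ on a neighbourhood $O'$ of $m$. On $K\oplus(K\otimes\C_\theta)$, consider the equivariant bundle automorphism
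\[
v:=\begin{pmatrix}\cos\varphi&-\bar e\sin\varphi\\e\sin\varphi&\cos\varphi\end{pmatrix}
\]
and the element
\[
u_1:=(u\oplus1)\,v\,(1\oplus u^{-1})\,v^{-1}.
\]
Then $\delta(u_1)=(1-\theta(\gamma))\delta(u)$. Over $O'$, the matrix $v$ is locally constant and interchanges the summands, so $u_1=1$ there. Also, $u_1=1$ over every open set over which $u=1$.

Finitely many sets $O'$ cover $\partial U$. Repeating the construction for each of them, we obtain an element that equals $1$ over a neighbourhood of $\partial U$. Let $u'$ equal this element over $U$, and $1$ elsewhere. Since the product of symbols is local, $u'$ is invertible. The last step does not change the value of $\delta$.
\end{proof}

\begin{lemma}
If $u\in\cG(K)$ and $u-1$ has compact support, then $\delta(u)=0$.
\end{lemma}
\begin{proof}
Let $l\geq1$ bound the degrees of $u$ and $u^{-1}$. Applying $\Op$ to their coefficients and averaging over $G$, we obtain invariant operators $T(z)=1+\sum_{j=1}^lz^jT_j$ and $T'(z)$ on $L^2(K)$. The polynomial $T(z)T'(z)-1$ has degree at most $2l$, and negligible coefficients.

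Fix $R>0$. For small $h$ and $|z|\leq h^{-R}$, the operator $T(z)$ is surjective. It is a compact perturbation of the identity, so it is invertible. Let $\Delta(z)$ be its Fredholm determinant on a $G$-isotypical component $\mathcal H$ of $L^2(K)$. Then $\log\Delta$ is holomorphic on this disc, and vanishes at zero.

Let $p=1/(2l)$, and denote singular values by $\mu_n$. The bounds on the kernels of the $T_j$ imply that $\sum_n\mu_n(T_j)^p=O(h^{-c})$, with $c$ independent of $R$. The map $T\mapsto\sum_n\mu_n(T)^p$ is subadditive for $0<p\leq1$ \cite{McCarthy}, and $\log(1+\mu)\leq\mu^p/p$. So for $|z|\leq h^{-R}$,
\[
\log|\Delta(z)|\leq\sum_n\log\bigl(1+\mu_n(T(z)-1)\bigr)
\leq\frac1p\sum_{j=1}^l|z|^{jp}\sum_n\mu_n(T_j)^p=O(h^{-c-R/2}).
\]
The Borel--Carath\'eodory inequality now gives
\[
|\Tr(T_1|_{\mathcal H})|=|(\log\Delta)'(0)|\leq2h^{R}\max_{|z|\leq h^{-R}}\log|\Delta(z)|=O(h^{R/2-c}).
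\]
This holds for all $R$ and $\mathcal H$. Hence $\Tr(\gamma T_1)=O(h^\infty)$, so its expansion $\delta(u)$ is zero.
\end{proof}

\section{Proof of the fixed point formula}\label{sec proof}

Fix a component $F$ of $M^g$. By Proposition \ref{prop index trace}, it suffices to show that the constant term of $L_g(1)$ is the term for $F$ in \eqref{eq main}.

In case (c), the set $T^*F$ is a point, so $q=0$ is a symbolic parametrix. By \eqref{eq osc}, the constant term of $L_g(1)$ is then $\str(g|_{E_F})/|\det(1-g|_{N^*})|$, as required.

In case (a), let $k=k_F$. Let $Z$ be a small, connected, $g$-invariant open neighbourhood of $F$ in $M^{g^k}$, with $Z^g=F$. In case (b), let $k=1$ and $Z=F$. Let $\nu\to Z$ be the normal bundle. In both cases, $g^k$ fixes $Z$ pointwise, its eigenvalues on $\nu$ and $E|_Z$ are constant, and those on $\nu$ differ from $1$.

\subsection{The Jordan decomposition}

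Identify a neighbourhood of $Z$ with $\nu$, and $E$ with the pullback of $E|_Z$. The Taylor series along $Z$ of functions and of sections then form the spaces
\[
\hat\cO=\prod_{n\geq0}\Gamma(Z,S^n\nu^*_\C),\qquad
\hat\Gamma=\prod_{n\geq0}\Gamma(Z,S^n\nu^*_\C\otimes E).
\]
We call $n$ the \emph{level}. The quotients obtained by discarding all levels above a given one are called \emph{truncations}. By a \emph{derivation} we mean a real derivation of $\hat\cO$ together with a compatible derivation of the module $\hat\Gamma$, of degree zero, neither of which lowers levels.

\begin{lemma}\label{lem Jordan}
The identifications can be chosen so that $g=t\exp X$ on $\hat\cO$ and $\hat\Gamma$, where
\begin{enumerate}
\item $t$ is induced by automorphisms of the vector bundles $\nu$ and $E|_Z$ that cover $g|_Z$, and $t^k$ is fibrewise semisimple;
\item $X$ is a derivation that is nilpotent on every truncation, and whose vector field vanishes on $Z$;
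\item $t$, $X$ and $d$ commute with each other on $\hat\Gamma$.
\end{enumerate}
On $E|_F$ and $T^*M|_F$, the map $t$ is the semisimple part of $g$.
\end{lemma}
\begin{proof}
The map induced by $g^k$ on each level is a bundle endomorphism with constant eigenvalues. So $g$ satisfies a polynomial equation on each truncation. There it has a multiplicative Jordan decomposition $g=t\exp X$, in which $t$ and $X$ are polynomials in $g$. Any linear map between truncations that intertwines $g$ also intertwines $t$ and $X$. Hence $t$ and $X$ are defined on $\hat\cO$ and $\hat\Gamma$, are real on $\hat\cO$, and commute with $d$.

A product of generalised eigenvectors of $g$ is a generalised eigenvector for the product of the eigenvalues. So $t$ is multiplicative, and $X$ is a derivation. On $C^\infty(Z)$ the map $g$ has finite order, so there $t=g$ and $X=0$. The last claim of the lemma holds because the fibres in question are subquotients of truncations.

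It remains to linearise $t$. Let $t_0$ be its level-preserving part. On each level, $t_0$ is diagonalisable with finitely many eigenvalues. Let $\mathfrak v_n$ be the real vector space of derivations that raise the level by exactly $n$. These are determined by their restrictions to levels $0$ and $1$. So conjugation by $t_0$ on $\mathfrak v_n$ satisfies a real polynomial equation with simple roots.

Suppose that $t=t_0(1+V+\cdots)$, where $V$ raises the level by $n\geq1$, and the other terms raise it by more. Then $V\in\mathfrak v_n$. Conjugating $t$ by $\exp V'$, for $V'\in\mathfrak v_n$, adds $t_0^{-1}V't_0-V'$ to $V$. So we may assume that $V$ commutes with $t_0$. Then $t_0(1+V)$ is a Jordan decomposition of $t$ on each subquotient formed by $n+1$ consecutive levels. As $t$ is semisimple, $V=0$. The conjugations for $n=1,2,\ldots$ converge as Taylor series. By Borel's lemma, their limit is realised by a change of the identifications.
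\end{proof}

In case (b), we apply this construction to $\ka^*$ and the representation $V$. Their eigenvalues along $F$ are constant, since those of $E^0$ and $E^1$ are. The induced maps on $\Ext\ka^*$ and on $E$ are again Jordan decompositions. So the lemma holds, and $t$ and $X$ also commute with $d_\ka$.

By Borel's lemma, $X$ is the Taylor series of an infinitesimal automorphism of $E$, which we also denote by $X$.

\begin{lemma}\label{lem Taylor}
We have $L_g(1)=\sum_{n\geq0}L_t(X^n)/n!$, and the sum is finite in each order of $h$.
\end{lemma}
\begin{proof}
Consider the automorphisms $g_r=t\exp(rX)$, defined near $F$ for $r$ in a bounded interval. They fix $F$ pointwise. On $T^*M|_F$ they have semisimple part $t$. So they are nondegenerate, and $\det(1-A)$ and the bundle $T^*F$ of fixed covectors do not depend on $r$. Their derivatives along $F$ are polynomials in $r$, because $X$ is nilpotent on truncations. By Lemma \ref{lem trace}, each coefficient of $\tau_{g_r}(s)$ is therefore a polynomial in $r$. The value of $\tau_{g_r}(s)$ at $r=1$ is $\tau_g(s)$, and its $n$th derivative at $r=0$ is $\tau_t(X^ns)$.
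\end{proof}

\subsection{Weights}

We embed $T^*Z$ into $T^*M|_Z$ via the projection $\nu\to Z$. Over $F$, it contains $T^*F$. We will use $t$-invariant $\Z$-gradings of $\nu^*_\C$ and of the bundles $E^i|_Z$, by \emph{weights}. These induce weights on Taylor series of sections and of differential operators.

\begin{lemma}\label{lem weights}
There are such gradings for which
\begin{enumerate}
\item every eigenbundle of $t^k$ in $\nu^*_\C$ has a single, nonzero weight;
\item all terms in the Taylor series of $d$ and $X$ have nonnegative weight;
\item $\sigma|_{T^*Z}$ preserves weights.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), the eigenvalues of $t^k$ on $\nu^*_\C$ and $E|_Z$ generate a finitely generated subgroup of $\C^\times$. Those on $\nu^*_\C$ have infinite order, by the choice of $k$. So some homomorphism from this subgroup to $\Z$ is nonzero on all of them. We use it to assign weights to eigenbundles. Since $d$, $X$ and $\sigma|_{T^*Z}$ commute with $t^k$, they have weight zero.

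In case (b), give weight one to $\nu^*_\C$, and to the eigenbundles of $t$ in $\ka^*|_F$ with eigenvalue different from $1$. Give weight zero to the rest of $\ka^*|_F$, and to $V|_F$. The third property holds because $t$ fixes $T^*F$. In the algebra of Taylor series of sections of $\Ext\ka^*$, let $\mathcal I$ be the ideal of series with only terms of positive weight. It is generated by eigenvectors of $t$ with eigenvalues different from $1$. It contains all such eigenvectors, because $t$ acts trivially on the quotient. So the derivations $d_\ka$ and $X$, which commute with $t$, preserve $\mathcal I$. By the Leibniz rule, $d$ and $X$ preserve $\mathcal I^j\hat\Gamma$, which is the space of series of weight at least $j$.
\end{proof}

Write $\nu^*_\C=P_+\oplus P_-$ according to the signs of the weights, and let $r_-$ be the rank of $P_-$. Set
\[
C:=S(P_+)\otimes S(P_-^*)\otimes\det P_-^*\otimes E|_Z=\bigoplus_{j\in\Z}C_{(j)},
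\]
where $C_{(j)}$ is the part of weight $j$. The weights of $P_+$ and $P_-^*$ are positive. So $C_{(j)}\to Z$ has finite rank, and is zero for $j\ll0$.

An \emph{adapted chart} consists of coordinates $x$ on $Z$, and trivialisations of $\nu$ and $E|_Z$ in which $t^k$ and the weight decompositions are constant. In such a chart, we use complex-valued linear fibre coordinates $y_i$ that are eigenvectors of $t^k$, of weights $w_i$. The dual coordinates $\eta_i$ have weights $-w_i$. The first three factors of $C$ then have a basis of monomials $y^\lambda$, with $\lambda_i\geq0$ if $w_i>0$, and $\lambda_i<0$ if $w_i<0$. We say that $y^\lambda$ has level $\sum_i\lambda_i$. The operators $y_i$ and $\partial/\partial y_i$ act on these monomials, if we set monomials outside this range equal to zero. They satisfy the usual commutation relations.

In this way, differential operators on $\nu$ with fibrewise polynomial coefficients act on sections of $C$. This action is independent of the adapted chart. Indeed, the operators $y_i$ and $\partial/\partial y_i$ transform tensorially. The operators $\partial_x$ change by linear vector fields that preserve $P_+$ and $P_-$, and these act on monomials by the derivative of the representation of $\GL(P_+)\times\GL(P_-)$ that defines $C$.

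We extend this action to symbols. Modulo symbols that vanish to infinite order on $T^*Z$, an element of $\cA$ is locally a series
\[
a=\sum_{\alpha,\beta}a_{\alpha\beta}(x,\xi;h)\,y^\alpha\eta^\beta.
\]
Let $\hat\cA$ be the algebra of those classes in which all terms have nonnegative weight. Let $\hat\cA_c$ be the ideal of classes whose supports are proper over $Z$. By Borel's lemma and Lemma \ref{lem trace}, $\tau_t$ is defined on $\hat\cA_c$. For $a\in\hat\cA$, let $a_{(j)}$ be the action on $C_{(j)}$ of the weight zero part of
\[
\sum_{\alpha,\beta}a_{\alpha\beta}\,y^\alpha(-\ii h\partial_y)^\beta.
\]
In each order of $h$, only finitely many terms act nontrivially on $C_{(j)}$. The map $a\mapsto a_{(j)}$ is a homomorphism $\hat\cA\to\cA(Z;C_{(j)})$, is independent of charts, and commutes with $t$. Indeed, at a given point and in a given order of $h$, each of these statements only involves finite jets of symbols. So it suffices to check them for polynomial symbols, where they follow from the previous paragraph.

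\begin{lemma}\label{lem pieces}
\begin{enumerate}
\item The differential operators $d_{(j)}$ are elliptic complexes on $Z$. Their symbols are $t$-equivariantly homotopic to the restrictions of $1\otimes\sigma|_{T^*Z}$ to $C_{(j)}$.
\item The differential operators $X_{(j)}$ are nilpotent.
\item There is a $q\in\hat\cA$ of degree $-1$ with $1-[d,q]\in\hat\cA_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Terms of $d_i$ that involve $\partial_y$ have order less than $n_i$ in $\partial_x$. So the principal symbol of $d_{(j)}$ is $1\otimes\sigma|_{T^*Z}$ plus terms that raise the level. It is therefore exact off the zero section. Conjugating by $c^{\mathrm{level}}$ and letting $c$ tend to zero gives the homotopy.

No term of $X$ lowers the level. As $X$ vanishes on $C^\infty(Z)$, its level-preserving part is given by nilpotent endomorphisms of $\nu^*$ and $E|_Z$. These are triangular with respect to weights, so their weight zero parts are nilpotent too. Hence so is $X_{(j)}$.

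Choose a weight-preserving contraction of $\sigma|_{T^*Z}$ for $|\xi|\geq1$. Lift it to a symbol of weight zero using a partition of unity on $Z$, and multiply its components by $h^{n_i}$ to obtain $q_0$. Where $|\xi|>1$, we have $[d,q_0]=1-R$, and every term of $R$ is divisible by $h$, some $y_i$ or some $\eta_i$. So $\sum_nR^n$ converges formally there. Take $q$ to be $q_0\sum_nR^n$ times a symbol of weight zero that is $0$ for $|\xi|\leq2$ and $1$ for $|\xi|\geq3$.
\end{proof}

\subsection{Evaluation}

The map $t$ acts on $C_{(j)}\to Z$, with nondegenerate fixed point set $F$. Let $\tau^Z_t$ and $L^Z_t$ be the functionals of Section \ref{sec traces} on $Z$.

\begin{lemma}\label{lem reduction}
Let $a\in\hat\cA_c$. In each order of $h$, the series $\sum_jz^j\tau^Z_t(a_{(j)})$ is the Laurent expansion at $z=0$ of a rational function that is regular at $z=1$. In this sense,
\[
\tau_t(a)=\varepsilon_F(-1)^{r_-}\sum_jz^j\tau^Z_t(a_{(j)})\Big|_{z=1}.
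\]
\end{lemma}
\begin{proof}
By a partition of unity on $Z$, we may work in an adapted chart at a point of $F$. Averaging the trivialisations over conjugation by $1,t,\ldots,t^{k-1}$, we may assume that $t$ acts on the fibres by constant matrices. Choose the $y_i$ so that $ty_i=c_iy_i$. Then $c_i\neq1$. The sign of $\prod_i(1-c_i)$ is $\varepsilon_F$, because $g$ has finite order on the normal bundle $N'$ of $F$ in $Z$.

The phase in \eqref{eq osc} is now the sum of the phase on $Z$ and $\sum_i(c_i-1)y_i\eta_i$. Stationary phase in the fibre variables gives $\tau_t(a)=\sum_{\alpha,\beta}\theta_{\alpha\beta}\,\tau^Z_t(a_{\alpha\beta})$, with oscillatory integrals over the real fibres
\[
\theta_{\alpha\beta}=(2\pi h)^{-\operatorname{rank}\nu}\iint e^{\ii\sum_i(c_i-1)y_i\eta_i/h}\,c^\alpha y^\alpha\eta^\beta\,dy\,d\eta.
\]
The integral over $\eta$ is a derivative of the delta function. Hence $\theta_{\alpha\beta}=0$ for $\alpha\neq\beta$, and
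\[
\theta_{\alpha\alpha}=\varepsilon_F(-\ii h)^{|\alpha|}\prod_i\varphi_{\alpha_i}(c_i),\qquad
\varphi_n(c):=\frac{n!\,c^n}{(1-c)^{n+1}}.
\]

On $C$, the terms with $\alpha\neq\beta$ have no diagonal entries in the basis of monomials, so they do not contribute either. Terms with $\alpha=\beta$ that raise weights in $E$ contribute to neither side. In one variable, $y^n\partial_y^n$ multiplies $y^l$ by $(l)_n:=l(l-1)\cdots(l-n+1)$. Differentiating the two expansions of $1/(1-c)$, we find that
\[
\sum_{l\geq0}(l)_nc^l=\varphi_n(c)\quad(|c|<1),\qquad
\sum_{l<0}(l)_nc^l=-\varphi_n(c)\quad(|c|>1).
\]
Therefore,
\[
\sum_jz^j\tau^Z_t(a_{(j)})=(-1)^{r_-}\sum_\alpha(-\ii h)^{|\alpha|}\,\tau^Z_t(z^wa_{\alpha\alpha})\prod_i\varphi_{\alpha_i}(z^{w_i}c_i),
\]
where $z^w$ acts by $z^j$ on the weight $j$ part of $E|_Z$. In each order of $h$, this is a finite sum of rational functions that are regular at $z=1$. Setting $z=1$ gives the claim.
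\end{proof}

\noindent\emph{Proof of Theorem \ref{thm main}.}
Let $q$ be as in Lemma \ref{lem pieces}. Then $q_{(j)}$ is a symbolic parametrix for $d_{(j)}$. Applying Lemma \ref{lem reduction} to $X^n(1-[d,q])$, we obtain
\begin{equation}\label{eq series}
L_t(X^n)=\varepsilon_F(-1)^{r_-}\sum_jz^jL^Z_t\bigl(X_{(j)}^n\bigr)\Big|_{z=1}.
\end{equation}
The eigenbundles of $t^k$ in $C_{(j)}$ are preserved by $d_{(j)}$ and $X_{(j)}$. On each of them, $t$ is a constant times an automorphism $\gamma$ with $\gamma^k=1$. So Proposition \ref{prop finite} applies. For $n\geq1$, it shows that all terms in \eqref{eq series} vanish. By Lemma \ref{lem Taylor}, we therefore have $L_g(1)=L_t(1)$.

For $n=0$, we use \eqref{eq finite} and the first part of Lemma \ref{lem pieces}. If $V=\bigoplus_jV_{(j)}$ is a weighted bundle over $F$, or a weighted complex over $T^*F$, write $[V]_z:=\sum_jz^j[V_{(j)}](t)$. The series in \eqref{eq series} then equals
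\[
\indt\Bigl([\sigma|_{T^*F}]_z\cdot[S(P_+)\otimes S(P_-^*)\otimes\det P_-^*]_z\cdot[\Ext N'^*_\C](t)^{-1}\Bigr).
\]
We have $[\Ext P_-]_z=(-1)^{r_-}[\det P_-]_z[\Ext P_-^*]_z$. By exactness of the Koszul complex, the middle factor is therefore $(-1)^{r_-}[\Ext\nu^*_\C]_z^{-1}$. The Laurent polynomial $[\Ext\nu^*_\C]_z$ has coefficients in the finite-dimensional algebra $K^0(F)\otimes\C$, and is invertible at $z=1$. So its inverse is rational, and regular at $z=1$. Since $N\cong N'\oplus\nu|_F$, we conclude that
\[
L_g(1)=\varepsilon_F\indt\bigl([\sigma|_{T^*F}](t)\cdot[\Ext N^*_\C](t)^{-1}\bigr).
\]
The eigenbundles of $t$ over $F$ are the generalised eigenbundles of $g$. So this is the term for $F$ in \eqref{eq main}.
\hfill$\square$

\section{Examples and applications}\label{sec ex}

We now consider situations in which the hypotheses of Theorem \ref{thm main} are easy to check, and then prove Proposition \ref{prop sharp}.

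\subsection{Group actions}\label{sec isom}

Suppose that $g$ lies in a compact Lie group that acts on $M$ and $E$. Then all powers of $g$ are tame, $\varepsilon_F=1$ and $N^*\cong N$. An odd elliptic operator $D$ defines the two-term complex $D^+$, and \eqref{eq main} becomes the formula in the main theorem of \cite{HW}. Comparing the two theorems, we find that $\ind_g(D^+)$ equals the $g$-index of Hochs and Wang whenever the latter is defined.

At the other extreme, condition (a) is automatic if $k_F=1$.

\begin{corollary}\label{cor generic}
If $g$ is tame near all components of $M^g$, and none of its normal eigenvalues is a root of unity, then \eqref{eq main} holds.
\end{corollary}

\begin{example}
The group $\GL(n+1,\mathbb H)$ acts on Salamon's elliptic complex \cite{Salamon} on $\mathbb{HP}^n$. Let $g$ be a non-scalar diagonal matrix with positive real entries. The components of its fixed point set are the projective spaces of its eigenspaces. The normal eigenvalues are ratios of distinct entries, so $g$ preserves no metric. The centraliser of $g$ acts transitively on each component, so $g$ is tame. Corollary \ref{cor generic} therefore applies, to $\mathbb{HP}^n$ and to the complement of any union of these components.
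\end{example}

\subsection{Holomorphic maps}

\begin{corollary}
Let $g$ be a holomorphic automorphism of a complex manifold $M$ and of a holomorphic vector bundle $V\to M$. Suppose that $M^g$ is compact, and that $g$ is nondegenerate near each component. Then
\[
\ind_g(\bar\partial_V)=\sum_F\int_F\frac{\ch\bigl([V|_F](g)\bigr)\Todd(T^{1,0}F)}{\ch\bigl([\Ext(N^{1,0})^*](g)\bigr)}.
\]
\end{corollary}
\begin{proof}
Each $F$ is a compact complex submanifold. The characteristic polynomials of $g$ on $V|_F$ and $N^{1,0}$ are holomorphic, and hence constant. So $g$ is tame, case (b) applies, and $\varepsilon_F=1$. The symbol $\sigma|_{T^*F}$ is the Dolbeault symbol of $F$, tensored with $V\otimes\Ext(N^{0,1})^*$. The last factor cancels against the same factor in $\Ext N^*_\C$. The Thom isomorphism turns the remaining integral into the one stated, as for the Riemann--Roch theorem in \cite{AS3}.
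\end{proof}

For compact $M$, this is the formula of Toledo and Tong \cite{TT}.

\subsection{Infinite-dimensional characters}

In case (b), and in the setting of Corollary \ref{cor generic}, the manifold $Z=F$ is compact. So the complexes $d_{(j)}$ have finite-dimensional cohomology groups $H_{(j)}^i$. Applying \eqref{eq compact} and Proposition \ref{prop index trace} to the terms of \eqref{eq series}, we find that the contribution of $F$ to $\ind_g(d)$ is
\[
\varepsilon_F(-1)^{r_-}\sum_{i,j}(-1)^iz^j\Tr\bigl(t\text{ on }H^i_{(j)}\bigr)\Big|_{z=1}.
\]
Up to sign, this is the character of the graded representation $\bigoplus_jH_{(j)}$ at the semisimple part of $g$, regularised by rational continuation.

\subsection{Varying eigenvalues}\label{sec sharp}

\noindent\emph{Proof of Proposition \ref{prop sharp}.}
Let $M=\C\cup\{\infty\}$ and $L=\cO(1)$. We write holomorphic sections of $L$ as polynomials of degree at most one in $z$. Let $\psi\in C^\infty(M)$ be $0$ for $|z|\leq1/2$, and $1$ for $|z|\geq1$. For $|p|<1/2$, set
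\[
\rho_p:=\exp\bigl(-\psi\log(1-p/z)\bigr),\qquad
\bar\partial_p:=\rho_p\,\bar\partial_L\,\rho_p^{-1},\qquad
s_p:=\rho_p\,(z-p)\in\Gamma(L).
\]
Then $\bar\partial_ps_p=0$, $s_p(p)=0$, and $s_p=z$ for $|z|\geq1$. Let $d^p$ be the complex
\[
C^\infty(M)\to\Omega^{0,1}(M)\oplus\Gamma(L)\to\Omega^{0,1}(M;L),
\]
\[
f\mapsto(\bar\partial f,s_pf),\qquad(\alpha,u)\mapsto\bar\partial_pu-s_p\alpha.
\]
Its first-order symbol is a direct sum of two Dolbeault symbols. So it is elliptic, and the symbol does not depend on $p$.

Let $a=\exp(\chi z)$, where $\chi\in C_c^\infty(\C)$ equals $1$ for $|z|\leq1$. Let $\beta\in\Omega^{0,1}(M;L^*)$ be $\bar\partial a$ divided by the section $z$ of $L$. Then $\beta s_p=\bar\partial a$ for all $p$. Let $g$ act as multiplication by $a$ in degrees $0$ and $2$, and by
\[
g(\alpha,u)=(a\alpha+\beta u,\,au)
\]
in degree $1$. This is a vector bundle automorphism that does not depend on $p$. The identity $\beta s_p=\bar\partial a$ and the Leibniz rule show that it commutes with $d^p$.

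The complex is the mapping cone of multiplication by $s_p$ between two Dolbeault complexes. Since $H^1(M,\cO)=H^1(M,\cO(1))=0$, its cohomology is $\ker\bar\partial_p/\C s_p\cong\C$, in degree one. The map $(\alpha,u)\mapsto u(p)$ vanishes on coboundaries, and identifies this space with $L_p$. So $g$ acts on it by $a(p)=e^p$, and the claim follows from \eqref{eq compact}.
\hfill$\square$

\begin{remark}
Theorem \ref{thm main} and Proposition \ref{prop sharp} leave open the case of a tame $g$ for which none of (a), (b) and (c) holds. Lemmas \ref{lem Jordan} and \ref{lem Taylor} still apply there, with $Z=F$, but we have no substitute for Lemma \ref{lem weights}. We have neither a proof of \eqref{eq main} nor a counterexample in that case.
\end{remark}

\end{document}
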